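\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\IQC}{\mathbf{IQC}}
\newcommand{\CQC}{\mathbf{CQC}}
\newcommand{\spn}[1]{\langle #1\rangle}
\begin{document}

\title{Continuum many intermediate predicate logics have Craig interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} To every field $K$ with more than two elements we assign an intermediate predicate logic $L_K$ in the language without identity. We first reduce Craig interpolation for logics axiomatized by negations to weak interpolation. We then study, by means of asimulations, a class of Kripke models built from vector spaces, and show that every reduct of such a model either is classical or defines the underlying projective geometry. Finally, it is proved that each $L_K$ has Craig interpolation, and that $L_K\subseteq L_{K'}$ iff $K$ and $K'$ are elementarily equivalent. Thus continuum many pairwise incomparable intermediate predicate logics have Craig interpolation, whereas only seven intermediate propositional logics do.
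\end{quote}

By a theorem of Maksimova \cite{M77}, exactly seven consistent extensions of intuitionistic propositional logic have the Craig interpolation property. In the predicate case interpolation holds for classical logic, for intuitionistic logic \cite{Sch}, and for some logics in between, such as the one axiomatized by the double negation shift \cite{Ga}. On the negative side, Olkhovikov's characterization of intuitionistic predicate formulas by asimulations \cite{Ol} supplied the tool with which Mints, Olkhovikov and Urquhart \cite{MOU} refuted interpolation for the logic of constant domains. To determine which intermediate predicate logics have interpolation is an old open problem (see \cite{BGG}). The first thing to ask is whether they form a short list, as they do in the propositional case.

If identity is a logical symbol, they do not: Maksimova \cite{M97} found continuum many. Identity gives rise to sentences without predicate letters, and such sentences can be added to a logic without harming interpolation. In the usual language, which has no identity, this device is unavailable. Every non-trivial axiom is a scheme, and its instances mix the two vocabularies that an interpolant has to separate. We know of no earlier proof that infinitely many logics in this language have interpolation.

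In this paper we show that there are continuum many, one for each complete theory of fields other than that of the two-element field. The construction has to find a feature of Kripke models that survives both passage to a definable reduct and amalgamation. We use a projective geometry which is hidden in the ordering of the worlds. No predicate letter is reserved for it, yet any predicate that behaves non-classically defines all of it. Consequently, two of our models that agree on a common vocabulary can be glued along their geometries.

Some of the ingredients are known. Asimulations are due to Olkhovikov \cite{Ol}, and we use the constant domain version of \cite{MOU}. Weak interpolation is a notion of Maksimova \cite{M05}. Our reduction to it adapts Maehara's method and generalizes Gabbay's result on the double negation shift. The idea of obtaining unusual predicate logics from homogeneous models with a restricted supply of predicates goes back to presheaf semantics \cite{Gh}.

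We proceed as follows. Section \ref{S:Prel} fixes notation and recalls the facts we need. Section \ref{S:Neg} characterizes interpolation for logics axiomatized by negations. In section \ref{S:Lin} we introduce linear models, and in section \ref{S:Am} we prove an amalgamation theorem for them. Section \ref{S:Main} contains the main result, and the last section lists some remaining questions.

\section{Preliminaries}\label{S:Prel}

A \emph{formula} is built from predicate letters and variables by $\bot,\wedge,\vee,\to,\forall,\exists$. There are countably many letters of each arity $n\geq 0$, and there are no constants, function symbols or identity. We write $\neg\varphi$ for $\varphi\to\bot$ and $\top$ for $\neg\bot$. Variables are denoted by $v,w,z$, and a bar indicates a finite tuple. A \emph{vocabulary} $\Theta$ is a finite set of predicate letters, and a $\Theta$-formula is a formula whose letters are in $\Theta$. Formulas of classical logic with identity will also occur in the proofs; these are always called \emph{classical}. Classical elementary equivalence is denoted by $\equiv$.

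Let $\IQC$ and $\CQC$ be the sets of intuitionistically and of classically provable formulas. A \emph{logic} is a set of formulas that contains $\IQC$ and is closed under modus ponens, generalization, and substitution of formulas for predicate letters. The substituted formulas may have additional free variables, called the \emph{parameters} of the substitution. A logic is \emph{intermediate} iff it is contained in $\CQC$.

\begin{definition}\label{D:int}
A formula $\chi$ is common to $\varphi$ and $\psi$ iff each predicate letter of $\chi$ occurs in both, and each free variable of $\chi$ is free in both. A logic $L$ has Craig interpolation iff, whenever $\varphi\to\psi\in L$, there is a $\chi$ common to $\varphi$ and $\psi$ such that $\varphi\to\chi\in L$ and $\chi\to\psi\in L$. It has weak interpolation iff, whenever $\neg(\varphi\wedge\psi)\in L$, there is a $\chi$ common to $\varphi$ and $\psi$ such that $\varphi\to\chi\in L$ and $\psi\to\neg\chi\in L$.
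\end{definition}

All Kripke models that we construct have a constant domain. Thus a world forces $\forall w\varphi$ iff it forces every instance of $\varphi$. We denote worlds by $W,U$ and individuals by $a,b,d,h$.

\begin{definition}\label{D:asim}
An asimulation on a Kripke model is a binary relation $Z$ on pairs $(W,\bar d)$ such that, whenever $(W,\bar d)\,Z\,(W',\bar d')$, the tuples have the same length and:
\begin{itemize}
\item[(A1)] $W\Vdash\varphi(\bar d)$ implies $W'\Vdash\varphi(\bar d')$ for atomic $\varphi$;
\item[(A2)] for every $U'\geq W'$ there is a $U\geq W$ such that $(U,\bar d)\,Z\,(U',\bar d')$ and $(U',\bar d')\,Z\,(U,\bar d)$;
\item[(A3)] for every $d$ there is a $d'$ such that $(W,\bar dd)\,Z\,(W',\bar d'd')$;
\item[(A4)] for every $d'$ there is a $d$ such that $(W,\bar dd)\,Z\,(W',\bar d'd')$.
\end{itemize}
\end{definition}

\begin{lemma}\label{L:asim}
If $Z$ is an asimulation, then (A1) holds for all formulas.
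\end{lemma}

This is proved in \cite[section 4]{MOU} by induction on $\varphi$. Conditions (A2), (A3) and (A4) handle $\to$, $\exists$ and $\forall$, respectively.

Besides compactness and \L o\'s's theorem, we need two classical results. The first is the Keisler--Shelah theorem \cite{Sh}, and the second is the fundamental theorem of projective geometry \cite[Theorem 2.26]{Ar}.

\begin{lemma}\label{L:KS}
Any two elementarily equivalent structures have isomorphic ultrapowers with respect to one and the same ultrafilter.
\end{lemma}

\begin{lemma}\label{L:FT}
Let $F,F'$ be fields and $m\geq 3$. Suppose that a bijection between the one-dimensional subspaces of $F^m$ and those of $(F')^m$ preserves the relation $\ell\subseteq\ell_1+\ell_2$ in both directions. Then it is induced by a field isomorphism $F\to F'$, applied coordinatewise and followed by a linear automorphism of $(F')^m$.
\end{lemma}

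\section{Characterization of interpolation via weak interpolation}\label{S:Neg}

\begin{definition}
A logic $L$ is axiomatized by negations iff for every $\psi\in L$ there is a sentence $\omega$ such that $\neg\omega\in L$ and $\neg\omega\to\psi\in\IQC$.
\end{definition}

\begin{theorem}\label{T:neg}
A logic axiomatized by negations has Craig interpolation iff it has weak interpolation.
\end{theorem}

\begin{proof}
From left to right, apply Craig interpolation to $\varphi\to\neg\psi$.

Conversely, let $L$ have weak interpolation and let $\varphi\to\psi\in L$. For some sentence $\omega$ with $\neg\omega\in L$, the sequent $\neg\omega,\varphi\Rightarrow\psi$ is derivable in the cut-free intuitionistic calculus $\mathbf{G3i}$ of \cite{TS}. It is therefore enough to prove the following by induction on derivations.
\begin{quote}
If $\neg\omega,\Gamma_0,\Gamma_1\Rightarrow\delta$ is derivable, then there is a $\chi$ common to $\bigwedge\Gamma_0$ and $\bigwedge\Gamma_1\to\delta$ such that $\bigwedge\Gamma_0\to\chi$ and $\chi\wedge\bigwedge\Gamma_1\to\delta$ are in $L$.
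\end{quote}
Note that the displayed occurrence of $\neg\omega$ belongs to neither side.

\emph{Case 1.} This occurrence is principal in the last inference. Then the left premise is $\neg\omega,\Gamma_0,\Gamma_1\Rightarrow\omega$, and so $\neg(\bigwedge\Gamma_0\wedge\bigwedge\Gamma_1)\in L$. A weak interpolant for $\bigwedge\Gamma_0$ and $\bigwedge\Gamma_1$ is as required. The induction hypothesis is not used.

\emph{Case 2.} It is not principal. Then it is present in every premise, and the usual steps of Maehara's method apply \cite[section 4.4]{TS}. We list them. For an initial sequent, $\chi$ is the principal formula if that lies in $\Gamma_0$, and $\top$ otherwise. For a rule with two premises, let $\chi',\chi''$ be their interpolants. If the principal formula is a disjunction in $\Gamma_0$, take $\chi'\vee\chi''$. If it is an implication in $\Gamma_0$, compute $\chi'$ for the left premise with the two sides exchanged, and take $\chi'\to\chi''$. In the other cases take $\chi'\wedge\chi''$. For a rule with one premise keep the interpolant, except that a variable used to instantiate a quantifier may cease to be common. Such a variable is bound by $\forall$ if it has disappeared from $\Gamma_0$, and by $\exists$ if it has disappeared from $\Gamma_1,\delta$. These steps use only theorems of $\IQC$, modus ponens and generalization, so they are valid in $L$.
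\end{proof}

\section{Linear models}\label{S:Lin}

From now on \emph{all fields have more than two elements}. For a field $F$, let $V$ be the vector space over $F$ with basis $e_1,e_2,\ldots$. We identify $F^m$ with the span $\spn{e_1,\ldots,e_m}$. The letters $W,U$ range over finite-dimensional subspaces of $V$, and $0$ also denotes the zero subspace. For $\bar x\in V^n$ put
\[
R_W(\bar x)=\{\,\bar\lambda\in F^n\mid \lambda_1x_1+\dots+\lambda_nx_n\in W\,\}.
\]
We use three elementary facts.
\begin{itemize}
\item[(R1)] $R_W(\bar x)\subseteq R_{W'}(\bar y)$ iff some linear map $V/W\to V/W'$ takes each $x_i+W$ to $y_i+W'$.
\item[(R2)] The spaces $R_U(\bar x)$ with $U\supseteq W$ are exactly the subspaces of $F^n$ that contain $R_W(\bar x)$.
\item[(R3)] Every subspace of $F^n$ is $R_0(\bar u)$ for some $\bar u\in(F^n)^n$.
\end{itemize}
For (R2), a subspace $R\supseteq R_W(\bar x)$ is obtained from $U=W+\{\sum\lambda_ix_i\mid\bar\lambda\in R\}$. For (R3), embed $F^n/R$ in $F^n$ and take the images of the basis vectors.

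\begin{definition}\label{D:lin}
A linear $\Theta$-model over $F$ is a Kripke model with the following properties. Its worlds are the finite-dimensional subspaces of $V$, ordered by inclusion. Its domain is $C\times V$, where $C$ is a non-empty set of colours. Writing $(\bar c;\bar x)$ for the tuple of individuals $(c_i,x_i)$, we have for every $P\in\Theta$:
\begin{itemize}
\item[(L1)] if $W\Vdash P(\bar c;\bar x)$ and $R_W(\bar x)\subseteq R_{W'}(\bar y)$, then $W'\Vdash P(\bar c;\bar y)$;
\item[(L2)] whether $W\Vdash P(\bar c;\bar x)$ does not change when some $x_i$ is multiplied by a non-zero scalar.
\end{itemize}
Individuals of the form $(c,0)$ are called null.
\end{definition}

Condition (L1) includes the persistence of atomic formulas. The basic example has one colour $c$ and one unary letter $Q$, with
\begin{equation}\label{E:basic}
W\Vdash Q((c,x))\quad\text{iff}\quad x\in W.
\end{equation}
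Also, any classical structure with universe $C$ becomes a linear model if we let atomic forcing ignore worlds and vectors. Forcing then coincides with classical truth.

\begin{lemma}\label{L:hom}
In a linear $\Theta$-model, (L1) and (L2) hold for all $\Theta$-formulas in place of $P$.
\end{lemma}

\begin{proof}
By (L2), the individuals $(c,x)$ and $(c,\lambda x)$ with $\lambda\neq0$ can be exchanged in any atomic formula, and hence in any formula.

For (L1), let $Z$ relate $(W,(\bar c;\bar x))$ to $(W',(\bar c;\bar y))$ whenever $R_W(\bar x)\subseteq R_{W'}(\bar y)$. By Lemma \ref{L:asim} it suffices to check that $Z$ is an asimulation. By (R1), the inclusion is inherited when entries of the tuples are permuted, repeated or omitted, so (A1) follows from (L1). For (A2), given $U'\supseteq W'$, use (R2) to find $U\supseteq W$ with $R_U(\bar x)=R_{U'}(\bar y)$. For (A3), respond to $(c,x)$ with $(c,y)$, where $y+W'$ is the image of $x+W$ under the map in (R1). For (A4), respond to $(c,y)$ with $(c,x)$ for any $x\notin W+\spn{\bar x}$.
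\end{proof}

In particular, the forcing of $\varphi(\bar a)$ for a null tuple $\bar a$ does not depend on the world. In this case we write $M\Vdash\varphi(\bar a)$. Exactly one of $\varphi(\bar a)$ and $\neg\varphi(\bar a)$ is forced. Furthermore, if some world forces $\varphi(\bar c;\bar x)$, then $M\Vdash\varphi(\bar c;\bar 0)$.

We now bring classical model theory to bear on linear models. For a formula $\varphi(v_1,\ldots,v_n)$ put
\[
\varphi^\sharp=\{\,(\bar c,\bar u)\in C^n\times(F^n)^n\mid 0\Vdash\varphi(\bar c;\bar u)\,\}.
\]
The \emph{code} of a linear $\Theta$-model is the two-sorted classical structure consisting of the field $F$, the set $C$, and the relations $P^\sharp$ for $P\in\Theta$.

\begin{lemma}\label{L:code}
A linear model is determined by its code, and the codes of linear $\Theta$-models form a finitely axiomatizable class. For every $\Theta$-formula $\varphi$ and every $m$, the relation $0\Vdash\varphi(\bar c;\bar u)$, for $u_i\in F^m$, is defined in the code by a classical formula that can be computed from $\varphi$ and $m$.
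\end{lemma}

\begin{proof}
By (L1) and (R3), $W\Vdash P(\bar c;\bar x)$ iff $P^\sharp(\bar c,\bar u)$ holds for some, or equivalently every, $\bar u$ with $R_0(\bar u)=R_W(\bar x)$. Conversely, this equivalence defines a linear model from any relations $P^\sharp$ that are preserved when $R_0(\bar u)$ increases and when a vector $u_i$ is multiplied by a non-zero scalar. These are first-order conditions, since $R_0(\bar u)\subseteq R_0(\bar u')$ is expressed by quantifying over $n$ scalars.

By Lemma \ref{L:hom} and (R3), the relation for an arbitrary $m$ is definable from $\varphi^\sharp$. We define $\varphi^\sharp$ by induction. Atomic formulas are handled by (R3) in the same way, and $\bot,\wedge,\vee$ are immediate. By (R2), (R3) and Lemma \ref{L:hom}, $(\varphi\to\psi)^\sharp(\bar c,\bar u)$ holds iff $\varphi^\sharp(\bar c,\bar u')$ implies $\psi^\sharp(\bar c,\bar u')$ for all $\bar u'\in(F^n)^n$ with $R_0(\bar u)\subseteq R_0(\bar u')$. Finally, any vector can be moved into $F^{n+1}$ by a linear automorphism of $V$ that fixes $F^n$ pointwise. So a quantifier over individuals can be replaced by the same quantifier over $C\times F^{n+1}$.
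\end{proof}

By an \emph{ultrapower} of a linear model $M$ we mean the linear model coded by an ultrapower of the code of $M$. By Lemma \ref{L:code} and \L o\'s's theorem, its field is elementarily equivalent to that of $M$, and null tuples of $M$ force the same formulas in it as in $M$.

\section{Amalgamation of linear models}\label{S:Am}

We first show that the geometry of $V$ can be recovered from any non-classical behaviour of a model. Fix a vocabulary $\Theta$ and a linear $\Theta$-model $M$. Let $v\approx v'$ be the conjunction, over all $P\in\Theta$ and all argument places of $P$, of the formulas
\[
\forall\bar w\bar w'\,(P(\bar w,v,\bar w')\leftrightarrow P(\bar w,v',\bar w')).
\]
An empty conjunction is $\top$. Provably in $\IQC$, $\approx$ is an equivalence relation, and $v\approx v'$ implies $\varphi(v)\leftrightarrow\varphi(v')$ for every $\Theta$-formula $\varphi$.

Call a colour $c$ \emph{idle} iff $0\Vdash(c,e_1)\approx(c,0)$, and \emph{active} otherwise. By Lemma \ref{L:hom}, if $c$ is idle, then every world forces $(c,x)\approx(c,0)$ for every $x$. If $c$ is active and $x\notin W$, then $W$ does not force it. The model is \emph{degenerate} iff all its colours are idle. The \emph{direction} of an individual $d=(c,x)$ is
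\[
\nu(d)=\begin{cases}x&\text{if $c$ is active,}\\ 0&\text{if $c$ is idle.}\end{cases}
\]
Thus every world forces $d\approx(c,\nu(d))$.

\begin{lemma}\label{L:eq}
If $W+\spn x=W+\spn y$, then $W\Vdash(c,x)\approx(c,y)$. For active $c$ the converse holds as well.
\end{lemma}

\begin{proof}
If $W+\spn x=W+\spn y$, then $x-\lambda y\in W$ for some $\lambda\neq0$. So $R_W(x,\lambda y)=R_W(x,x)$, and the claim follows from reflexivity of $\approx$ by Lemma \ref{L:hom}.

Now let $W\Vdash(c,x)\approx(c,y)$ and suppose, by symmetry, that $x\notin W+\spn y$. Then $R_W(x,y)\subseteq R_W(0,y)$, whence $W\Vdash(c,0)\approx(c,y)$. Therefore $W\Vdash(c,x)\approx(c,0)$. Since $x\notin W$, the colour $c$ is idle.
\end{proof}

The next lemma is the key to the construction. Abbreviate $v\approx v_i$ by $t_i$ and put
\[
B(v)\;=\;\forall v_1v_2v_3\,\bigl((t_1\to t_2\vee t_3)\to((t_1\to t_2)\vee(t_1\to t_3))\bigr).
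\]

\begin{lemma}\label{L:zero}
$W\Vdash B(d)$ iff $\nu(d)\in W$.
\end{lemma}

\begin{proof}
Let $d=(c,x)$, and assume first that $\nu(d)\in W$. Then $W\Vdash d\approx(c,0)$, so we may suppose that $x=0$. Take any values for $v_1,v_2,v_3$, the first being $(c_1,y)$. By Lemma \ref{L:hom}, the set of worlds forcing $t_1$ is empty, or consists of all worlds, or consists of the worlds containing $y$. Let $U$ force $t_1\to t_2\vee t_3$. If no extension of $U$ forces $t_1$, then $U\Vdash t_1\to t_2$. Otherwise there is a least such extension. It forces $t_2$ or $t_3$, and accordingly $U$ forces $t_1\to t_2$ or $t_1\to t_3$. Hence $W\Vdash B(d)$.

Assume now that $c$ is active and $x\notin W$. Choose $y\notin W+\spn x$ and three distinct scalars $\lambda_1,\lambda_2,\lambda_3$. Put $y_i=y+\lambda_ix$, and give $v_i$ the value $(c,y_i)$. For $U\supseteq W$ consider $S=U\cap\spn{x,y}$. Every subspace $S$ of the plane $\spn{x,y}$ arises in this way, namely from $U=W+S$. By Lemma \ref{L:eq}, $U\Vdash t_i$ iff either $S$ is the whole plane, or $S$ is one-dimensional and different from both $\spn x$ and $\spn{y_i}$. As $\spn{y_2}\neq\spn{y_3}$, it follows that $W\Vdash t_1\to t_2\vee t_3$. But for $i=2,3$ the world $W+\spn{y_i}$ forces $t_1$ and not $t_i$. So $W$ forces neither $t_1\to t_2$ nor $t_1\to t_3$, and $W\nVdash B(d)$.
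\end{proof}

It follows that $M$ is degenerate iff $M\Vdash\forall vB(v)$. It also follows that
\begin{equation}\label{E:span}
W\Vdash\bigwedge_{j}B(b_j)\to B(d)\quad\text{iff}\quad\nu(d)\in W+\spn{\nu(\bar b)},
\end{equation}
where $\nu(\bar b)$ is the tuple of the directions $\nu(b_j)$. So linear dependence is expressible. We use this to interpret classical logic in $M$.

\begin{definition}\label{D:sec}
Let $\bar a$ be a null tuple of $M$ and $m\geq0$. The section $X_m(M,\bar a)$ is the following classical structure. Its elements are the classes $[d]$ of individuals $d\in C\times F^m$ under the relation $0\Vdash d\approx d'$. It has constants for the $[a_i]$. For each $\Theta$-formula $\varphi(\bar v)$ it has a relation $S_\varphi$, which holds of $[\bar d]$ iff $0\Vdash\varphi(\bar d)$.
\end{definition}

\begin{lemma}\label{L:sec}
Let $M,M'$ be linear $\Theta$-models, possibly over different fields, and let the null tuples $\bar a$ of $M$ and $\bar a'$ of $M'$ force the same $\Theta$-formulas. Then $X_m(M,\bar a)\equiv X_m(M',\bar a')$ for every $m$.
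\end{lemma}

\begin{proof}
Either both models are degenerate or neither is. If both are, the sections do not depend on $m$ up to isomorphism, and we may take $m=0$. So in either case both models contain $m$ individuals with linearly independent directions. For new variables $z_1,\ldots,z_m$ put
\[
\rho=\bigvee_{i}\Bigl(\bigwedge_{j\neq i}B(z_j)\to B(z_i)\Bigr),\qquad
\iota(v)=\bigwedge_jB(z_j)\to B(v).
\]
An empty disjunction is $\bot$. By \eqref{E:span}, $W\Vdash\rho(\bar b)$ iff $\nu(\bar b)$ is linearly dependent modulo $W$. Translate classical formulas $\sigma$ about sections into $\Theta$-formulas $\sigma^*$, treating the constants as further free variables:
\begin{gather*}
(S_\varphi(\bar v))^*=\varphi(\bar v),\qquad (v=v')^*=(v\approx v'),\qquad(\sigma\wedge\tau)^*=\sigma^*\wedge\tau^*,\\
(\neg\sigma)^*=\sigma^*\to\rho,\qquad(\exists v\,\sigma)^*=\exists v(\iota(v)\wedge\sigma^*).
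\end{gather*}

Give $\bar z$ values $\bar b$, and call $W$ \emph{good} iff $\nu(\bar b)$ is independent modulo $W$. For good $W$, call $d=(c,x)$ \emph{admissible} iff $W\Vdash\iota(d)$. By \eqref{E:span}, this means that $\nu(d)-\sum\lambda_j\nu(b_j)\in W$ for some scalars $\lambda_j$, which are then unique. Put $\pi(d)=[(c,\sum\lambda_je_j)]$. The map $\pi$ takes the admissible individuals onto the section, and $\pi(a_i)=[a_i]$. At a larger good world, $d$ remains admissible and $\pi(d)$ remains the same. We claim that for all good $W$ and admissible $\bar d$,
\begin{equation}\label{E:tr}
W\Vdash\sigma^*(\bar d,\bar b)\quad\text{iff}\quad X_m(M,\bar a)\models\sigma(\pi(\bar d)).
\end{equation}

We use induction on $\sigma$. For the atomic case, replace each $d_i$ by $(c_i,\nu(d_i))$. The vectors $\nu(\bar d)$ satisfy the same linear relations modulo $W$ as their coordinate vectors do modulo $0$, so Lemma \ref{L:hom} applies. Conjunction is immediate, and the case of $\exists$ follows because $\pi$ is onto. Finally, $W\Vdash\sigma^*\to\rho$ iff no good $U\supseteq W$ forces $\sigma^*$. By the induction hypothesis, and since $W$ is itself good, this holds iff $\sigma(\pi(\bar d))$ is false. This proves \eqref{E:tr}.

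Thus $\sigma(\bar a)$ is true in $X_m(M,\bar a)$ iff $\bar a$ forces $\forall\bar z(\sigma^*\vee\rho)$ in $M$. The same holds for $M'$ and $\bar a'$, and the lemma follows.
\end{proof}

\begin{theorem}\label{T:am}
Let $\Theta_0,\Theta_1$ be vocabularies and $\Theta=\Theta_0\cap\Theta_1$. For $i=0,1$ let $M_i$ be a linear $\Theta_i$-model over $F_i$ with a null tuple $\bar a_i$. Suppose that $\bar a_0$ and $\bar a_1$ force the same $\Theta$-formulas. Suppose also that $F_0\equiv F_1$ or that the $\Theta$-reduct of $M_0$ is not degenerate. Then there is a linear $(\Theta_0\cup\Theta_1)$-model $N$, over a field elementarily equivalent to both $F_0$ and $F_1$, with a null tuple $\bar b$ that forces the same $\Theta_i$-formulas as $\bar a_i$, for $i=0,1$.
\end{theorem}

\begin{proof}
Throughout the proof, $\approx$, $B$, $\nu$, degeneracy and sections refer to the $\Theta$-reducts. Let $C_i$ be the set of colours of $M_i$. Choose $m\geq3$ greater than the arity of every letter in $\Theta$, and write $X_i$ for $X_m(M_i,\bar a_i)$.

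\emph{Step 1: matching the geometries.} We are free to replace both models by ultrapowers. In the degenerate case we have $F_0\equiv F_1$, and we first use Lemma \ref{L:KS} to arrange that $F_0\cong F_1$. This remains true after taking further ultrapowers by a common ultrafilter. In either case $X_0\equiv X_1$ by Lemma \ref{L:sec}. By Lemma \ref{L:code}, the section of an ultrapower is the ultrapower of the section. So by Lemma \ref{L:KS} we may assume that there is an isomorphism $f\colon X_0\to X_1$.

We claim that we may further assume that $F_0=F_1=F$ and that
\begin{equation}\label{E:dir}
f[d]=[d']\quad\text{implies}\quad\spn{\nu(d)}=\spn{\nu(d')}.
\end{equation}
In the degenerate case all directions are $0$, and there is nothing more to prove. Otherwise each model has an active colour, so every one-dimensional subspace of $F_i^m$ has the form $\spn{\nu(d)}$. By Lemma \ref{L:zero} and \eqref{E:span}, the conditions
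\[
\nu(d)=0,\qquad\spn{\nu(d)}=\spn{\nu(d_1)},\qquad\spn{\nu(d)}\subseteq\spn{\nu(d_1)}+\spn{\nu(d_2)}
\]
are among the relations of the sections. Therefore $f$ induces a bijection as in Lemma \ref{L:FT}. Identify the two fields along the isomorphism given by that lemma. The bijection is then induced by a linear automorphism $g$ of $F^m$. By Lemma \ref{L:hom}, $[(c,u)]\mapsto[(c,g^{-1}u)]$ is an automorphism of $X_1$. Composing $f$ with it, we obtain \eqref{E:dir}.

\emph{Step 2: matching the colours.} Put $C_i^+=C_i\times\{0,1\}$. For $p=(c,\varepsilon)\in C_i^+$ and $x\in V$, let $p\cdot x$ be the individual $(c,\varepsilon x)$. Observe that
\begin{equation}\label{E:rep}
\text{if }\nu(d)\in\spn u\text{ for }d\in C_i\times F^m,\ u\in F^m,\text{ then }[d]=[q\cdot u]\text{ for some }q\in C_i^+.
\end{equation}
Indeed, if $c$ is the colour of $d$, take $q=(c,0)$ when $\nu(d)=0$ and $q=(c,1)$ otherwise. Now put $e=e_m$ and
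\[
H=\{\,(p,p')\in C_0^+\times C_1^+\mid f[p\cdot e]=[p'\cdot e]\,\}.
\]
By \eqref{E:dir} and \eqref{E:rep}, $H$ projects onto both $C_0^+$ and $C_1^+$. We show that the matching does not depend on the vector used to define it:
\begin{equation}\label{E:move}
f[p\cdot u]=[p'\cdot u]\quad\text{for all }(p,p')\in H\text{ and }u\in F^{m-1}.
\end{equation}

In the degenerate case this is clear, because $[p\cdot u]=[p\cdot e]$ and $[p'\cdot u]=[p'\cdot e]$. Otherwise, by \eqref{E:dir} and \eqref{E:rep}, $f[p\cdot u]=[q\cdot u]$ for some $q\in C_1^+$. Take an individual $h$ of $M_0$ with $\nu(h)=e-u$, and let $f[h]=[h']$. Then $\spn{\nu(h')}=\spn{e-u}$. By Lemmas \ref{L:eq} and \ref{L:zero}, in $M_0$ we have
\[
0\Vdash B(h)\to p\cdot e\approx p\cdot u.
\]
Since $f$ is an isomorphism, in $M_1$ we have $0\Vdash B(h')\to p'\cdot e\approx q\cdot u$. Hence the world $\spn{e-u}$ forces $p'\cdot e\approx q\cdot u$. There is a linear endomorphism of $V$ that fixes $F^{m-1}$ pointwise and takes $e$ to $u$, and it vanishes on $\spn{e-u}$. By (R1) and Lemma \ref{L:hom} we conclude that $0\Vdash p'\cdot u\approx q\cdot u$. This proves \eqref{E:move}.

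Next let $P\in\Theta$ be $n$-ary and let $(p_j,p'_j)\in H$ for $j=1,\ldots,n$. For all $W$ and $\bar x$ we have
\begin{equation}\label{E:agree}
\begin{split}
M_0,W\Vdash P(p_1\cdot x_1,&\ldots,p_n\cdot x_n)\\
&\text{iff}\quad M_1,W\Vdash P(p'_1\cdot x_1,\ldots,p'_n\cdot x_n).
\end{split}
\end{equation}
To see this, use (R3) to choose $\bar u$ in $F^n\subseteq F^{m-1}$ with $R_0(\bar u)=R_W(\bar x)$. This equality persists if corresponding entries of $\bar u$ and $\bar x$ are replaced by $0$. So by (L1) we may replace $W,\bar x$ by $0,\bar u$ on both sides of \eqref{E:agree}, and then \eqref{E:move} applies. For $n=0$, \eqref{E:agree} is part of the hypothesis.

\emph{Step 3: the amalgam.} Let $N$ have the field $F$ and the set of colours $H$. Define maps $k_i$ from the domain of $N$ to the domain of $M_i$ by
\[
k_0((p,p'),x)=p\cdot x,\qquad k_1((p,p'),x)=p'\cdot x.
\]
Both are onto. For $P\in\Theta_i$ put $N,W\Vdash P(\bar d)$ iff $M_i,W\Vdash P(k_i(\bar d))$. By \eqref{E:agree}, the two clauses agree on $\Theta$. Conditions (L1) and (L2) are inherited from $M_0$ and $M_1$, so $N$ is linear. As $k_i$ is onto, induction on formulas gives
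\[
N,W\Vdash\varphi(\bar d)\quad\text{iff}\quad M_i,W\Vdash\varphi(k_i(\bar d))
\]
for every $\Theta_i$-formula $\varphi$. Finally, let $(c,0)$ and $(c',0)$ be corresponding entries of $\bar a_0$ and $\bar a_1$. Since $f$ preserves the constants, the pair $(p,p')$ with $p=(c,0)\in C_0^+$ and $p'=(c',0)\in C_1^+$ lies in $H$. The null individual of this colour is sent to the two given entries by $k_0$ and $k_1$. These individuals make up the required tuple $\bar b$.
\end{proof}

\section{The main result}\label{S:Main}

\begin{definition}\label{D:LK}
Let $K$ be a field. A $K$-model is a linear model over a field elementarily equivalent to $K$. A formula is $K$-satisfiable iff it is forced by some tuple at some world of some $K$-model. We put
\[
L_K=\{\,\psi\mid\neg\omega\to\psi\in\IQC\text{ for some sentence $\omega$ that is not $K$-satisfiable}\,\}.
\]
\end{definition}

By the remarks after Lemma \ref{L:hom}, a $K$-satisfiable formula is forced by a null tuple of some $K$-model. Moreover, by Lemma \ref{L:code} the codes of $K$-models for a given vocabulary form an elementary class, and forcing by null tuples is first-order expressible in them. We therefore have \emph{compactness}: a set of $\Theta$-formulas in the variables $\bar v$ is forced by a null tuple of a $K$-model as soon as each of its finite conjunctions is $K$-satisfiable.

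\begin{lemma}\label{L:logic}
$L_K$ is an intermediate logic axiomatized by negations. For every formula $\varphi$, we have $\neg\varphi\in L_K$ iff $\varphi$ is not $K$-satisfiable.
\end{lemma}

\begin{proof}
The sentences that are not $K$-satisfiable include $\bot$ and are closed under disjunction. Hence $L_K$ contains $\IQC$ and is closed under modus ponens. It is closed under generalization because $\omega$ is a sentence.

Let $\neg\omega\to\psi\in\IQC$, where $\omega$ is not $K$-satisfiable. Let $s$ be a substitution that replaces each letter $P$ of $\omega$ and $\psi$ by a formula $s_P(\bar v,\bar z)$, with parameters $\bar z$. Then $\neg\exists\bar z\,\omega^s\to\psi^s\in\IQC$. So closure under substitution will follow if $\exists\bar z\,\omega^s$ is not $K$-satisfiable. Suppose that it is. Then $M\Vdash\omega^s(\bar a)$ for some $K$-model $M$ and null tuple $\bar a$. Define $M'$, with the same worlds and domain, by
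\[
M',W\Vdash P(\bar d)\quad\text{iff}\quad M,W\Vdash s_P(\bar d,\bar a).
\]
Since $\bar a$ is null, Lemma \ref{L:hom} shows that $M'$ satisfies (L1) and (L2). So $M'$ is a $K$-model that forces $\omega$, a contradiction. Thus $L_K$ is a logic, and by its definition it is axiomatized by negations.

Every classical structure gives rise to a $K$-model. Hence a sentence that is not $K$-satisfiable has no classical model, and $L_K\subseteq\CQC$.

All members of $L_K$ are valid in $K$-models, so $\neg\varphi\in L_K$ implies that $\varphi$ is not $K$-satisfiable. For the converse, take the existential closure of $\varphi$ as $\omega$.
\end{proof}

\begin{theorem}\label{T:cip}
For every field $K$ with more than two elements, $L_K$ has Craig interpolation.
\end{theorem}

\begin{proof}
By Theorem \ref{T:neg} and Lemma \ref{L:logic} it suffices to prove weak interpolation. Let $\neg(\varphi\wedge\psi)\in L_K$, so that $\varphi\wedge\psi$ is not $K$-satisfiable. After existentially quantifying the variables that are free in only one of the two formulas, we may assume that both have the same free variables $\bar v$. Let $\Theta_0$ and $\Theta_1$ be the sets of letters of $\varphi$ and $\psi$. Let $\Gamma$ be the set of all $\chi$ common to $\varphi$ and $\psi$ such that $\varphi\wedge\neg\chi$ is not $K$-satisfiable. Testing on null tuples shows that $\Gamma$ is closed under finite conjunctions.

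If $\psi\wedge\chi$ is not $K$-satisfiable for some $\chi\in\Gamma$, then $\varphi\to\neg\neg\chi$ and $\psi\to\neg\chi$ are in $L_K$ by Lemma \ref{L:logic}. In this case $\neg\neg\chi$ is a weak interpolant.

Suppose otherwise. By compactness, some null tuple $\bar a_1$ of a $K$-model $M_1$ forces $\psi$ and all of $\Gamma$. Let $\Delta$ be the set of common formulas forced by $\bar a_1$. For each $\delta\in\Delta$ the formula $\varphi\wedge\delta$ is $K$-satisfiable, since otherwise $\neg\delta\in\Gamma$. As $\Delta$ is closed under conjunction, compactness yields a null tuple $\bar a_0$ of a $K$-model $M_0$ that forces $\varphi$ and all of $\Delta$. Now $\Delta$ contains $\delta$ or $\neg\delta$ for each common $\delta$. So $\bar a_0$ and $\bar a_1$ force the same $(\Theta_0\cap\Theta_1)$-formulas. By Theorem \ref{T:am}, some tuple in a $K$-model forces $\varphi\wedge\psi$, a contradiction.
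\end{proof}

\begin{theorem}\label{T:sep}
$L_K\subseteq L_{K'}$ iff $K\equiv K'$.
\end{theorem}

\begin{proof}
If $K\equiv K'$, the two logics have the same definition. Conversely, let $L_K\subseteq L_{K'}$. Let $M'$ be the model \eqref{E:basic} over $K'$, which is not degenerate, and let $\Delta$ be the set of $\{Q\}$-sentences that it forces. For $\delta\in\Delta$ we have $\neg\delta\notin L_{K'}$. Hence $\neg\delta\notin L_K$, and $\delta$ is $K$-satisfiable. By compactness some $K$-model $M$ forces $\Delta$, and so forces the same $\{Q\}$-sentences as $M'$. Apply Theorem \ref{T:am} to $M'$ and $M$, with $\Theta_0=\Theta_1=\{Q\}$ and empty tuples. It gives a field elementarily equivalent to both $K'$ and $K$.
\end{proof}

\begin{theorem}\label{T:main}
There are exactly $2^{\aleph_0}$ intermediate predicate logics without identity that have Craig interpolation. Among them there are $2^{\aleph_0}$ pairwise incomparable ones.
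\end{theorem}

\begin{proof}
For a set $S$ of primes let $K_S=\mathbb Q(\sqrt p\mid p\in S)$. A prime is a square in $K_S$ iff it belongs to $S$, so no two of these fields are elementarily equivalent. By Lemma \ref{L:logic} and Theorems \ref{T:cip} and \ref{T:sep}, the logics $L_{K_S}$ are as required. There cannot be more, since the language is countable.
\end{proof}

These logics are close to $\IQC$ in several respects. Recall that the double negation shift is the scheme $\forall v\neg\neg Q(v)\to\neg\neg\forall vQ(v)$.

\begin{corollary}\label{C:prop}
Every $L_K$ is properly contained in the logic of the double negation shift, has intuitionistic propositional logic as its propositional fragment, and has the disjunction and existence properties. If the theory of $K$ is decidable, then $L_K$ is recursively enumerable. In particular, infinitely many recursively enumerable intermediate predicate logics have Craig interpolation.
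\end{corollary}

\begin{proof}
The logic of the double negation shift contains every classically provable negation, by the predicate form of Glivenko's theorem. So it contains $L_K$. The inclusion is proper because the model \eqref{E:basic} forces both $\forall v\neg\neg Q(v)$ and $\neg\forall vQ(v)$. The shift is valid on all finite Kripke frames, and so it adds no propositional theorems.

Negations are Harrop formulas, and intuitionistic consequence from Harrop formulas has the disjunction and existence properties \cite[section 4.2]{TS}; in our language the witnessing terms are variables.

If the theory of $K$ is decidable, then by Lemma \ref{L:code} and the classical completeness theorem the sentences that are not $K$-satisfiable are recursively enumerable. Hence so is $L_K$. For the last assertion, let $K$ range over the finite fields with more than two elements.
\end{proof}

\section{Conclusion and further research}\label{S:final}

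Theorem \ref{T:main} shows that Maksimova's finite classification has no counterpart for intermediate predicate logics, even without identity. By Theorem \ref{T:sep}, a list of the logics with interpolation would have to include a list of the complete theories of infinite fields. By Corollary \ref{C:prop}, this remains so if we fix the propositional fragment to be intuitionistic and also require the disjunction and existence properties. In the propositional case, interpolation and the disjunction property together single out intuitionistic logic among the seven logics of \cite{M77}.

The source of the difference is the interaction of quantifiers with negation. In a linear model any finitely many individuals become null at some world, so the negated theorems are tested on tuples that behave classically. The quantifiers, however, always find fresh individuals that are not null, and the truth values attached to these individuals form a projective space. Lemma \ref{L:zero} says that no non-classical reduct can forget this space.

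We have not described all logics with interpolation, and two questions seem to us the most immediate. First, the axiomatization in Definition \ref{D:LK} is infinite and uses letters of every arity. We do not know whether infinitely many finitely axiomatizable intermediate predicate logics have interpolation. Second, all our examples have the same propositional fragment. It would be interesting to know for which of the other logics on Maksimova's list there are infinitely many predicate extensions with interpolation and with that propositional fragment.

\end{document}
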